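\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\del}{\partial}

\begin{document}

\title[$n$-color homology and the Nullstellensatz]{$n$-color homology, the Nullstellensatz, and the conjectures of Baldridge and McCarty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldridge and McCarty attached to each ribbon graph a spectral sequence that converges to a count of face colorings, and proposed several conjectures about it as routes to the four color theorem and the cycle double cover conjecture. We decide these conjectures. Their distinguished class survives exactly when the ribbon graph is face colorable. When it does not survive, the page on which it dies is the degree of the smallest Nullstellensatz certificate of non-colorability, divided by the number of colors. Consequently the spectral sequence can have length linear in the number of edges. With at least three colors, the second page of a plane graph vanishes if and only if the graph has a bridge, and the proof does not use the four color theorem. The first page never vanishes. The conjectured strengthening of the cycle double cover conjecture is false, even at arbitrarily high edge-connectivity, and the conjectured bound on the number of nowhere zero flows holds precisely for groups of order at most eight.
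\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much the spectral sequence of $n$-color homology knows about coloring. For a ribbon graph $\Gamma$, Baldridge and McCarty \cite{BM} construct a spectral sequence $(E_r,d_r)$ whose first page, the \emph{bigraded $n$-color homology}, categorifies the Penrose polynomial. Its limit, the \emph{filtered $n$-color homology}, counts the $n$-face colorings of all ribbon graphs obtained from $\Gamma$ by twisting edges. The dimension of the limit is the \emph{total face color polynomial} $T(\Gamma,n)$. They conjecture that
\begin{enumerate}
\item a distinguished class $\psi(\Gamma)\in E_1$ survives for bridgeless plane graphs and, more generally, survives for an oriented ribbon graph exactly when it is $n$-face colorable \cite[\S8.1]{BM},
\item a bridge forces $E_2=0$ \cite[\S8.2]{BM},
\item $E_1\neq0$ for every ribbon graph \cite[\S8.1]{BM},
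\item $T(\Gamma,n)$ is a nonzero polynomial whenever $\Gamma$ is bridgeless \cite[\S7.1]{BM}, and
\item for a trivalent graph $G$ and $n=2^k$, the number of nowhere zero $\BZ_2^k$-flows is at most $T(G,n)/n$, or at least that the existence of such a flow implies $T(G,n)>0$ \cite[\S8.3]{BM}.
\end{enumerate}
Theorems A--E below decide all five. They fall short of the larger goals behind these conjectures. We do not give a computer-free proof of the four color theorem, and we do not settle the strong embedding conjecture or the orientable cycle double cover conjecture. Theorem~\ref{thm:A} shows instead that the proposed route to the four color theorem is an exact reformulation of it.

Throughout, ribbon graphs are connected and have at least one edge, and $n\geq2$.

\subsection{The distinguished class and the four color theorem}
Number the faces of $\Gamma$ from $1$ to $f$. For an edge $e$ whose sides lie on the faces $i$ and $j$, put
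\[
h_e=x_i^{n-1}+x_i^{n-2}x_j+\dots+x_j^{n-1}.
\]
Bayer \cite{Bayer} observed that proper colorings are the common zeros of the polynomials $x_i^n-1$ and $h_e$. By Hilbert's Nullstellensatz, $\Gamma$ therefore fails to be $n$-face colorable exactly when there is an identity
\begin{equation}\label{eq:NS}
1=\sum_i a_i\,(x_i^n-1)+\sum_e b_e\,h_e,\qquad a_i,b_e\in\BC[x_1,\dots,x_f].
\end{equation}
Let $\nu_n(\Gamma)$ be the least $D$ for which there is such an identity with every summand of degree at most $D$, and let $\nu_n(\Gamma)=\infty$ if there is none. The \emph{spectral invariant} $\mathcal S_n(\Gamma)$ is the least $r$ with $E_r=E_\infty$.

\begin{Theorem}\label{thm:A}
Let $\Gamma$ be an oriented ribbon graph.
\begin{enumerate}
\item The class $\psi(\Gamma)$ survives to a nonzero class in $E_\infty$ if and only if $\Gamma$ is $n$-face colorable.
\item If $\Gamma$ is not $n$-face colorable, then $r=\nu_n(\Gamma)/n$ is a positive integer, $\psi(\Gamma)$ survives to $E_r$, and $d_r\psi(\Gamma)\neq0$.
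\item For each $n\geq3$ there are a constant $c>0$ and oriented ribbon graphs $\Gamma$ with arbitrarily many edges for which $\mathcal S_n(\Gamma)\geq c\,|E(\Gamma)|$.
\end{enumerate}
\end{Theorem}

Statement (1) is the general form of the first conjecture. For bridgeless plane graphs and $n=4$, the survival of $\psi(\Gamma)$ is thus equivalent to the four color theorem. It fails for $n=2,3$, as the tetrahedron shows. Statement (2) identifies the page-by-page computation proposed in \cite{BM} with the degree-by-degree search for a certificate \eqref{eq:NS}. Statement (3) rules out any degeneration theorem valid for all oriented ribbon graphs. Its linear growth is the largest possible.

\subsection{The first two pages}
The model for \cite{BM} is the instanton homology of Kronheimer and Mrowka \cite{KM}, which vanishes exactly on webs with an embedded bridge. The first page does not share this property. For plane graphs the second page does.

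\begin{Theorem}\label{thm:B}
If a ribbon graph has a bridge, then $E_2=0$. For $n\geq3$, a plane graph satisfies $E_2=0$ if and only if it has a bridge.
\end{Theorem}

The proof does not use the four color theorem, and it applies to $n=3$ whether or not the graph is $3$-face colorable. The nonvanishing of the first page, by contrast, carries no information about colorability.

\begin{Theorem}\label{thm:C}
Every ribbon graph $\Gamma$, orientable or not, has $E_1\neq0$. If $n$ is odd, then
\[
\dim E_1\geq\Big(2\cos\frac{\pi}{n+1}\Big)^{|E(\Gamma)|}.
\]
\end{Theorem}

\subsection{The total face color polynomial}
The cycle double cover conjecture was proved by OpenAI in 2026 \cite{OpenAI}; see the exposition \cite{Oum}. This gives the fourth conjecture for graphs of maximum degree three. It does not extend to all degrees.

\begin{Theorem}\label{thm:D}
For every $k\geq1$ there is an oriented ribbon graph $\Theta_k$ with two vertices, joined by $4k+1$ parallel edges, such that $T(\Theta_k,n)=0$ for all $n$.
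\end{Theorem}

No hypothesis on edge-connectivity can therefore repair that conjecture. The last conjecture has a sharp threshold. For a trivalent graph $G$ and $n=2^k$, write $F(G,n)$ for the number of nowhere zero $\BZ_2^k$-flows.

\begin{Theorem}\label{thm:E}
Let $n=2^k$. The inequality $F(G,n)\leq T(G,n)/n$ holds for all connected trivalent graphs $G$ if and only if $n\leq8$. For every such $n$, however, $F(G,n)>0$ implies $T(G,n)>0$.
\end{Theorem}

\subsection{Background to the results in this paper}
Certificates of the form \eqref{eq:NS} were studied systematically by De Loera, Lee, Margulies and Onn \cite{DLMO}. The nonexistence of certificates of the lowest degree, which we use in Theorem~\ref{thm:B}, is known in that language \cite{DLMO,DMP}; we include a short proof. The lower bound behind Statement (3) of Theorem~\ref{thm:A} is due to Lauria and Nordstr\"om \cite{LN}, and the duality between certificates and linear functionals is standard in proof complexity. What is new in Theorem~\ref{thm:A} is the identification of the certificate degree with a page of the spectral sequence.

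The graph $\Theta_1$ is the Petersen graph with two disjoint pentagons contracted. Its role as an obstruction to circuit covers is classical \cite{Seymour,AGZ}, and the passage from $\Theta_k$ to $\Theta_{k+1}$ is a dot product in the sense of Isaacs \cite{Isaacs}. The positive statements in Theorem~\ref{thm:E} follow from \cite{OpenAI}, and the resulting counts for $n=4,8$ appear in the work of Hu\v sek and \v S\'amal \cite{HS}. Our contribution to that theorem is the failure of the inequality for every $n\geq16$.

\subsection{Outline of this paper}
Section~\ref{sec:prelim} recalls the chain complex and writes it over a polynomial ring. Sections~\ref{sec:A}--\ref{sec:E} prove the five theorems in order.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ribbon graphs and states}
A ribbon graph $\Gamma$ is a surface built from a disk for each vertex and a band for each edge. Its boundary circles are its \emph{faces}. A \emph{corner} is an arc of the boundary of a vertex disk between two consecutive bands. An edge is \emph{singular} if both of its sides lie on the same face. An \emph{$n$-face coloring} gives each face one of $n$ colors so that the two sides of every edge have different colors.

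For $\alpha\subset E=E(\Gamma)$, the \emph{state} $\Gamma_\alpha$ is obtained by inserting a half-twist in each edge of $\alpha$. Let $k_\alpha$ be its number of faces. By \cite[Theorem D]{BM},
\begin{equation}\label{eq:T}
T(\Gamma,n)=\dim E_\infty=\sum_{\alpha\subset E}\#\{n\text{-face colorings of }\Gamma_\alpha\}.
\end{equation}
For a trivalent graph $G$ this does not depend on the ribbon structure and is written $T(G,n)$.

\subsection{The chain complex}
Put $m=\lfloor n/2\rfloor$, $R=\BC[t]$, and $V=R[x]/(x^n-t)$. Let $V_\alpha$ be the tensor product over $R$ of one copy of $V$ for each face of $\Gamma_\alpha$, and let $C^i=\bigoplus_{|\alpha|=i}V_\alpha$. Twisting one more edge merges two faces, splits a face, or turns one face into one face. The corresponding maps are
\[
\mu(a\ot b)=ab,\qquad
\Delta(a)=(x^{2m-n+1}a\ot1)\,h,\qquad
\eta(a)=\sqrt n\,x^ma,
\]
where $h=\sum_{i+j=n-1}x^i\ot x^j$. Since $(x\ot1-1\ot x)h=0$, each of these maps commutes with multiplication by $x$ on any of the faces involved. Their sum with the usual signs is a differential $\del_t$ on $C$ \cite[\S9]{BM}. Setting $t=0$ gives the bigraded $n$-color complex, and setting $t=1$ gives the filtered one.

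Let $\deg x=1$ and $\deg t=n$. The \emph{quantum grading} of a homogeneous element $a\in V_\alpha$ is
\[
j(a)=m(k_\alpha+|\alpha|)-\deg a,
\]
and $\del_t$ preserves it. The graded Euler characteristic of $E_1$ is
\begin{equation}\label{eq:chi}
\chi_q(E_1)=\sum_{\alpha\subset E}(-q^m)^{|\alpha|}\big(q^m+q^{m-1}+\dots+q^{m-n+1}\big)^{k_\alpha}.
\end{equation}
The \emph{distinguished class} is $\psi(\Gamma)=x^{n-1}\ot\dots\ot x^{n-1}\in V_\emptyset/tV_\emptyset$.

\subsection{The spectral sequence}
The graded complex $C$ is the homogenization of the filtered complex at $t=1$. The spectral sequence of \cite{BM} is therefore the one given by the powers of $t$. In particular $E_1=H(C/tC)$, and $d_r$ has bidegree $(1,rn)$.

\begin{lemma}\label{lem:ss}
\leavevmode
\begin{enumerate}
\item $E_2=0$ if and only if $t$ annihilates $H(C)$.
\item A nonzero homogeneous element $y\in C^0/tC^0$ survives to $E_r$ if and only if it has a homogeneous lift $g\in C^0$ with $\del_tg\in t^rC^1$. In that case its class in $E_r$ is nonzero.
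\end{enumerate}
\end{lemma}

\begin{proof}
By the graded Smith normal form, $C$ is a direct sum of shifted copies of $R$ and of complexes $R\xrightarrow{t^s}R$ with $s\geq0$. For $r\geq1$, the page $E_r$ has a basis consisting of the generators of the summands of the first kind and of those summands of the second kind with $s\geq r$. The differential $d_r$ maps source to target in the summands with $s=r$ and is otherwise zero. Both statements can now be checked on each summand. No nonzero class in homological degree zero is a boundary.
\end{proof}

Euler's formula gives $k_\alpha\leq|E|+1$, so the quantum gradings occurring in $E_1$ lie in an interval of length at most $m(3|E|+2)$. Hence $d_r=0$ for $r>(3|E|+2)/2$, and $\mathcal S_n(\Gamma)$ is at most linear in $|E|$.

\section{Theorem A: The distinguished class and the Nullstellensatz}\label{sec:A}

In this section $\Gamma$ is oriented and has $f$ faces. We first describe the cocycles of homological degree zero as an annihilator, and then dualize.

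\subsection{The coloring ideal}
Write
\[
A=V_\emptyset=R[x_1,\dots,x_f]/(x_1^n-t,\dots,x_f^n-t).
\]
Twisting a nonsingular edge merges two faces. A face of an oriented ribbon graph runs along the two sides of a singular edge in opposite directions, so twisting such an edge reverses an arc of that face and does not split it. Thus every map out of $V_\emptyset$ is of type $\mu$ or $\eta$.

\begin{definition}
The \emph{coloring ideal} $I\subset A$ is generated by $h_e$ for each nonsingular edge $e$, and by $x_i^m$ for each face $i$ that contains a singular edge.
\end{definition}

The ideal $I$ is homogeneous and is generated in positive degrees.

\begin{lemma}\label{lem:ann}
For $g\in A$ and $r\geq1$, we have $\del_tg\in t^rC^1$ if and only if $Ig\subset t^rA$.
\end{lemma}

\begin{proof}
Consider the components of $\del_tg$ one edge at a time. At a singular edge on face $i$ the component is $\pm\sqrt n\,x_i^mg$.

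At a nonsingular edge the component is $\pm\mu(g)$, with $\mu$ applied to the two adjacent faces. Define $\Delta_0\colon V\to V\ot V$ by $\Delta_0(a)=(a\ot1)h$. Then $\Delta_0\mu$ is multiplication by $h$. The map $\Delta_0$ has an $R$-linear left inverse, namely the extraction of the coefficient of $x^{n-1}$ in the second factor. Hence $\mu(g)$ is divisible by $t^r$ if and only if $h_eg$ is.
\end{proof}

\begin{proposition}\label{prop:survive}
For $r\geq1$, the class $\psi(\Gamma)$ survives to $E_r$ if and only if $t^{r-1}\notin I$.
\end{proposition}

\begin{proof}
The monomials with all exponents less than $n$ form an $R$-basis of $A$. Let $\epsilon\colon A\to R$ be the coefficient of $x_1^{n-1}\cdots x_f^{n-1}$ in this basis. The pairing $(a,b)\mapsto\epsilon(ab)$ is perfect: the basis element dual to $\prod x_i^{a_i}$ is $\prod x_i^{n-1-a_i}$.

Consequently $g\mapsto\varphi_g=\epsilon(g\,\cdot\,)$ identifies the elements of $A/t^rA$ of degree $f(n-1)$ with the degree-preserving $R$-linear maps $A\to R/(t^r)$. Under this identification, $Ig=0$ if and only if $\varphi_g(I)=0$. The part of $A/tA$ of degree $f(n-1)$ is spanned by $\psi(\Gamma)$, so $g$ lifts $\psi(\Gamma)$ if and only if $\varphi_g(1)=1$. By Lemmas~\ref{lem:ss} and~\ref{lem:ann}, the class $\psi(\Gamma)$ survives to $E_r$ exactly when there is a degree-preserving $R$-linear map
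\[
\varphi\colon A/I\to R/(t^r)\quad\text{with}\quad\varphi(1)=1.
\]

If $\varphi$ exists, then $\varphi(t^{r-1})\neq0$, so $t^{r-1}\notin I$. Conversely, suppose that $t^{r-1}\notin I$. Choose a $\BC$-linear functional $\lambda$ on the part of $A/I$ of degree $n(r-1)$ with $\lambda(t^{r-1})=1$. For $a$ of degree $nk$ with $0\leq k\leq r-1$, define
\[
\varphi(a)=\lambda(t^{r-1-k}a)\,t^k,
\]
and let $\varphi$ vanish in all other degrees. Then $\varphi(1)=1$ and $\varphi(ta)=t\varphi(a)$, as required.
\end{proof}

\begin{lemma}\label{lem:NS}
If $\nu_n(\Gamma)$ is finite, it is a positive multiple of $n$. For $r\geq1$, we have $t^r\in I$ if and only if $\nu_n(\Gamma)\leq nr$.
\end{lemma}

\begin{proof}
The polynomials $x_i^n-1$ and $h_e$ are homogeneous for the grading by degree modulo $n$. Taking the part of \eqref{eq:NS} of degree zero modulo $n$, we may assume that every monomial in every summand has degree divisible by $n$. Some summand is nonzero and so has positive degree. This proves the first assertion.

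Suppose that face $i$ contains a singular edge $e$. Then $t=x_i^{n-m}x_i^m\in I$. Also $h_e=nx_i^{n-1}$, so the identity $1=(x_i/n)h_e-(x_i^n-1)$ shows that $\nu_n(\Gamma)=n$. The second assertion holds in this case.

If there is no singular edge, then $t^r\in I$ means that there is an identity
\[
t^r=\sum_i a_i(x_i^n-t)+\sum_e b_eh_e
\]
in $\BC[t,x_1,\dots,x_f]$ whose summands are homogeneous of degree $nr$. Setting $t=1$ gives $\nu_n(\Gamma)\leq nr$. Conversely, a certificate of degree at most $nr$, normalized as in the first paragraph, can be homogenized with $t$ to such an identity.
\end{proof}

\subsection{Proof of Theorem A}
If $x_i$ and $x_j$ are $n$th roots of unity, then $h_e=0$ if and only if $x_i\neq x_j$. By the Nullstellensatz, $\nu_n(\Gamma)=\infty$ if and only if $\Gamma$ is $n$-face colorable. In that case no power of $t$ lies in $I$, and Proposition~\ref{prop:survive} shows that $\psi(\Gamma)$ survives to every page. Otherwise the least $r$ with $t^r\in I$ is $\nu_n(\Gamma)/n$, and $\psi(\Gamma)$ survives to $E_r$ but not to $E_{r+1}$. This proves Statements (1) and (2).

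For Statement (3) we use the following result. It is proved in \cite{LN} for the polynomial calculus, whose degree is a lower bound for the degree of a Nullstellensatz certificate.

\begin{theorem}[Lauria and Nordstr\"om \cite{LN}]
For each $n\geq3$ there is an infinite family of simple graphs $H$ of bounded maximum degree that are not $n$-colorable, and for which every certificate \eqref{eq:NS}, with one variable for each vertex of $H$, has degree $\Omega(|V(H)|)$.
\end{theorem}

Replace $H$ by a component that is not $n$-colorable. A certificate for the component is also one for $H$, so the lower bound persists. These components have unbounded size, since their certificate degrees are unbounded. Embed the component cellularly in a closed oriented surface, and let $\Gamma$ be the dual ribbon graph. The face coloring equations of $\Gamma$ are the vertex coloring equations of the component, and $|E(\Gamma)|=O(|V(H)|)$. By Statement (2),
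\[
\mathcal S_n(\Gamma)>\nu_n(\Gamma)/n\geq c\,|E(\Gamma)|
\]
for a constant $c>0$. \qed

\section{Theorem B: The second page and bridges}\label{sec:B}

\subsection{A bridge annihilates the second page}
Let $e$ be a bridge of $\Gamma$, and let $\alpha\subset E\setminus\{e\}$. Deleting $e$ separates $\Gamma_\alpha$ into two ribbon graphs. Restoring $e$, with or without a twist, fuses the same two boundary circles. The faces of $\Gamma_\alpha$ and $\Gamma_{\alpha\cup\{e\}}$ are therefore naturally in bijection. This bijection preserves which faces lie along each of the other edges, so it intertwines the maps assigned to those edges. The map assigned to $e$ is always $\eta$.

Let $D$ be the complex formed by the states not containing $e$, and let $x$ act on $D$ through the face that runs along $e$. This action commutes with the differential $\del_D$. Ordering the edges with $e$ first, we obtain $C=D\oplus D$ with
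\[
\del_t(a,b)=\big(\del_Da,\ \sqrt n\,x^ma-\del_Db\big).
\]
Define $s(a,b)=(x^{n-m}b/\sqrt n,\ 0)$. Then
\[
(\del_ts+s\del_t)(a,b)=(x^na,\ x^nb)=t\,(a,b).
\]
Thus $t$ annihilates $H(C)$, and $E_2=0$ by Lemma~\ref{lem:ss}.

\subsection{The converse}
An edge of a plane graph is singular if and only if it is a bridge. The next proposition therefore completes the proof of Theorem~\ref{thm:B}.

\begin{proposition}
Let $n\geq3$, and let $\Gamma$ be an oriented ribbon graph with no singular edge. Then $\psi(\Gamma)$ survives to a nonzero class in $E_2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:survive} we must show that $t\notin I$. The part of $A$ of degree $n$ has a basis consisting of $t$ and the monomials of degree $n$ with all exponents less than $n$. The part of $I$ of degree $n$ is spanned by the elements $x_kh_e$. It suffices to find a functional $\lambda$ with $\lambda(t)=1$ that vanishes on these elements. Let $i\neq j$ be the faces along $e$, and note that
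\[
x_ih_e=t+\sum_{a=1}^{n-1}x_i^ax_j^{n-a}.
\]

For $n\geq4$, give $\lambda$ the value $-1/(n-3)$ on every monomial in exactly two variables with both exponents at least $2$, and the value $0$ on all other basis monomials. Then $\lambda(x_ih_e)=1-(n-3)/(n-3)=0$, and likewise for $x_jh_e$. If $k\notin\{i,j\}$, then $x_k$ has exponent $1$ in every monomial of $x_kh_e$, so $\lambda(x_kh_e)=0$.

For $n=3$, give $\lambda$ the value $-\frac12$ on every monomial in exactly two variables, and the value $1$ on every monomial in three variables. Then $\lambda(x_ih_e)=\lambda(x_jh_e)=1-\frac12-\frac12=0$. For $k\notin\{i,j\}$ we have $\lambda(x_kh_e)=-\frac12+1-\frac12=0$.
\end{proof}

\section{Theorem C: The first page never vanishes}\label{sec:C}

The case of even $n$ is in \cite[\S8.1]{BM}. There, each of $\mu(x^{n-1}\ot x^{n-1})$, $\Delta(x^{n-1})$ and $\eta(x^{n-1})$ is divisible by $t$, so $\psi(\Gamma)$ is a nonzero cocycle of $C/tC$ in homological degree zero.

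Now let $n=2m+1$. Put $\theta=\pi/(m+1)$ and $q=e^{\mathrm i\theta}$. Then
\[
q^m+\dots+q^{-m}=\frac{\sin((2m+1)\theta/2)}{\sin(\theta/2)}=\frac{\sin(\pi-\theta/2)}{\sin(\theta/2)}=1.
\]
At this value of $q$ the state sum \eqref{eq:chi} no longer depends on the numbers $k_\alpha$. Since $q^m=-q^{-1}$,
\[
\chi_q(E_1)=(1-q^m)^{|E|}=(1+q^{-1})^{|E|}.
\]
As $|q|=1$, we conclude that
\[
\dim E_1\geq|\chi_q(E_1)|=\big(2\cos(\theta/2)\big)^{|E|}=\Big(2\cos\frac{\pi}{n+1}\Big)^{|E|}.
\]
This proves Theorem~\ref{thm:C}. \qed

\section{Theorem D: Bridgeless ribbon graphs with no colorable state}\label{sec:D}

An oriented ribbon graph $\Theta$ with two vertices and no loops is specified by two cyclic orders on its edge set. Regard these as cycles $Q$ and $Q'$ on the vertex set $E(\Theta)$. The edges of the $4$-regular multigraph $Q\cup Q'$ are the corners of $\Theta$. Call a circuit of $Q\cup Q'$ \emph{alternating} if its edges lie alternately in $Q$ and $Q'$. Here a circuit repeats no vertex.

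In any state, a face visits corners of the two vertices alternately, and each corner lies on exactly one face. If the state has a face coloring, it has no singular edge, so no face uses an edge of $\Theta$ twice. By \eqref{eq:T}, if $T(\Theta,n)\neq0$ for some $n$, then $Q\cup Q'$ decomposes into alternating circuits. We construct $\Theta_k$ so that no such decomposition exists.

For $\Theta_1$, take $Q=(0,1,2,3,4)$ and $Q'=(0,2,4,1,3)$. Their union is $K_5$. An alternating circuit has even length, and so has length four. Since $K_5$ has ten edges, there is no decomposition.

Given $\Theta_k$, choose an edge $ab$ of $Q$ and an edge $cd$ of $Q'$. Introduce four new vertices $y_1,\dots,y_4$, and replace these two edges by the paths
\[
a\,y_1\,y_2\,y_3\,y_4\,b\quad\text{in }Q,\qquad c\,y_2\,y_4\,y_1\,y_3\,d\quad\text{in }Q'.
\]
This defines $\Theta_{k+1}$. Identifying all of the old vertices to a single vertex $0$, and discarding the resulting loops, gives the copy of $K_5$ above.

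Suppose that the new multigraph decomposes into alternating circuits. Restrict the decomposition to the edges incident with $Y=\{y_1,\dots,y_4\}$. The result consists of circuits inside $Y$ and two paths through $Y$ that pair the four edges leaving $Y$.

If each path joins an edge of $Q$ to an edge of $Q'$, then closing both paths at $0$ decomposes $K_5$ into alternating circuits, which is impossible. Hence one path joins $ay_1$ to $y_4b$, and the other joins $cy_2$ to $y_3d$. Replace them by $ab$ and $cd$, and discard the circuits inside $Y$. This gives a decomposition for $\Theta_k$, contrary to the inductive hypothesis. Theorem~\ref{thm:D} follows. \qed

\section{Theorem E: Nowhere zero flows and the total face color polynomial}\label{sec:E}

Let $G$ be a connected trivalent graph with $v$ vertices, and use the elements of $\BF_2^k$ as the $n=2^k$ colors.

\subsection{At most eight colors}
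A \emph{lift} of a nowhere zero $\BF_2^k$-flow $\phi$ assigns to each edge $e$ a two-element set $P_e\subset\BF_2^k$ with sum $\phi(e)$, so that at each vertex every color occurs an even number of times. We use the main step in the proof of the cycle double cover theorem.

\begin{theorem}[OpenAI \cite{OpenAI}; see \cite{Oum} and \cite{HS}]\label{thm:lift}
Every nowhere zero $\BF_2^3$-flow on a trivalent graph has a lift.
\end{theorem}

For $k=2$ a lift is given by $P_e=\BF_2^2\setminus\{0,\phi(e)\}$, and for $k=1$ a trivalent graph has no nowhere zero flow.

In a lift, the three sets at a vertex are the three pairs from a set of three colors. Give each corner the color shared by its two edges. For each edge, exactly one choice of twist matches the colors at its two ends. A lift thus determines a state together with an $n$-face coloring, and the lift can be recovered from them.

Translating all colors by an element of $\BF_2^k$ gives another lift of the same flow. For $k=2,3$ the action is free, since the set of three colors at a vertex is not invariant under a nonzero translation. By \eqref{eq:T}, we obtain $T(G,n)\geq n\,F(G,n)$ for $n\leq8$.

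If $n\geq16$ and $F(G,n)>0$, then $G$ is bridgeless. Jaeger's $8$-flow theorem \cite{Jaeger} gives $F(G,8)>0$, so $T(G,n)\geq T(G,8)>0$. This proves the last sentence of Theorem~\ref{thm:E}.

\subsection{Sixteen or more colors}
Let $n\geq16$, and let $G$ be a connected bipartite trivalent graph of girth at least $g\geq6$. Such graphs exist for every $g$: take a component of the bipartite double cover of a trivalent graph of large girth \cite{ES}.

In a colorable state every face is a circuit of $G$. The face lengths sum to $3v$, so there are at most $3v/g$ faces. There are $2^{3v/2}$ states, and hence
\begin{equation}\label{eq:upper}
T(G,n)\leq8^{v/2}\,n^{3v/g}.
\end{equation}
To bound the number of flows from below we need a weak form of the Alon--F\"uredi bound \cite{AF}.

\begin{lemma}\label{lem:AF}
Let $S$ be a finite subset of a field. A polynomial of degree at most $D$ that does not vanish identically on $S^d$ is nonzero at no fewer than $|S|^{d-D}$ of its points.
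\end{lemma}

\begin{proof}
Reduce the polynomial so that it has degree less than $|S|$ in each variable. This changes neither its values on $S^d$ nor the degree bound. Let $\prod z_i^{a_i}$ be its lexicographically leading monomial. Induction on $d$ shows that it is nonzero at no fewer than $\prod(|S|-a_i)$ points. Every factor is at least $1$, and at most $D$ of the $a_i$ are nonzero.
\end{proof}

Identify $\BF_2^k$ with $\BF_2\times\BF_s$, where $s=n/2\geq8$. Let $M$ be a perfect matching of $G$, and take the first coordinate of a flow to be the indicator of the complementary $2$-factor $Z$. Any $\BF_s$-flow that is nonzero on $M$ then completes it to a nowhere zero flow.

The $2$-factor $Z$ has $c\leq v/g$ circuits, all of even length. Contracting them gives a connected graph $G/Z$ with $c$ vertices, $v/2$ edges, and even degrees. Every flow on $G/Z$ extends to a flow on $G$.

Choose a spanning tree of $G/Z$. A flow is determined freely by its values on the $d=v/2-c+1$ other edges, and its $c-1$ values on the tree are linear forms in these. The product of these forms does not vanish identically on $(\BF_s\setminus\{0\})^d$, because the constant function $1$ is a flow. By Lemma~\ref{lem:AF}, the graph $G/Z$ has at least
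\[
(s-1)^{v/2-2c+2}\geq7^{v/2-2v/g}
\]
nowhere zero $\BF_s$-flows.

Different matchings give different first coordinates. By a theorem of Voorhoeve \cite{Voorhoeve}, a bipartite trivalent graph on $v$ vertices has at least $(4/3)^{v/2}$ perfect matchings. Therefore
\begin{equation}\label{eq:lower}
F(G,n)\geq(28/3)^{v/2}\,7^{-2v/g}.
\end{equation}
Combining \eqref{eq:upper} and \eqref{eq:lower} gives
\[
F(G,n)\geq\Big(\sqrt{7/6}\,\big(49n^3\big)^{-1/g}\Big)^{v}\,T(G,n).
\]
For sufficiently large $g$ the expression in parentheses exceeds $1$. Then $F(G,n)>T(G,n)/n$, and in fact the ratio of the two sides is exponentially large in $v$. This completes the proof of Theorem~\ref{thm:E}. \qed

\section{Final remarks}

Let $\Gamma$ be a bridgeless plane graph and let $n=4$. Theorem~\ref{thm:B} gives $d_1\psi(\Gamma)=0$ by an elementary argument. By Theorem~\ref{thm:A}, the four color theorem is the assertion that $d_r\psi(\Gamma)=0$ for every $r$. The long spectral sequences in Theorem~\ref{thm:A} are not required to be planar, which leaves the following open.

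\begin{question}
Is $\mathcal S_4(\Gamma)$ bounded as $\Gamma$ ranges over plane graphs?
\end{question}

The polynomial $T(\Gamma,n)$ is nonzero for bridgeless ribbon graphs of maximum degree three, by the cycle double cover theorem. It is also nonzero when all degrees are even: color the corners at each vertex alternately with two colors, and twist the edges to match. Theorem~\ref{thm:D} shows that it can vanish in maximum degree five. One case remains.

\begin{question}
Is $T(\Gamma,n)$ a nonzero polynomial for every bridgeless ribbon graph of maximum degree four?
\end{question}

\end{document}
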